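# Sobolev regularity of quasiconformal mappings: all exponents and the exact boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the principal solution of $\bar\partial f=\mu\,\partial f$. We prove that $\log\partial f$ has exactly the Sobolev regularity of $\mu$: their homogeneous $W^{s,p}$ norms are comparable for all $s>0$ and $1<p<\infty$, with no smallness condition on the distortion. For coefficients supported on a chord-arc domain $\Omega$ and $sp>1$, we prove that $\log\partial f$ inherits the $W^{s,p}(\Omega)$ regularity of $\mu$ if and only if the normal of $\partial\Omega$ belongs to $B^{s-1/p}_{p,p}$. A single coefficient suffices to test this. Consequently, Prats's theorem on domains extends to fractional, critical and subcritical exponents, and its boundary hypothesis is necessary. We also remove the flatness hypothesis from Tolsa's free boundary theorem for the Beurling transform, and prove Prats's subcritical regularity conjecture for all target exponents $q>1$.

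## 1. Introduction

Let $0<k<1$ and $K=\frac{1+k}{1-k}$. Let $\mu$ be compactly supported with $|\mu|\le k$. The *principal solution* is the quasiconformal map $f$ with
$$\bar\partial f=\mu\,\partial f,\qquad f(z)=z+O(1/z).$$
We write $Df=(\partial f,\bar\partial f)$ and $g=\log\partial f$, with the branch specified in §3. The Cauchy and Beurling transforms are $\mathcal C$ and $\mathcal S=\partial\mathcal C$.

Throughout, $s>0$ and $1<p<\infty$. The Bessel potential space is $W^{s,p}(\mathbb C)$, with seminorm $\|u\|_{\dot W^{s,p}}=\|(-\Delta)^{s/2}u\|_p$, and $W^{s,p}(\Omega)$ is the space of restrictions.

A *chord-arc domain* is a bounded domain whose boundary consists of finitely many disjoint bi-Lipschitz images of circles. Every bounded Lipschitz domain is one. Its outer unit normal $N$ is regarded as a function of arc length. A *coefficient on $\Omega$* is a Beltrami coefficient vanishing outside $\Omega$.

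### Previous results

*The plane.* If $sp>2$, then $\mu\in W^{s,p}$ implies $Df\in W^{s,p}_{\rm loc}$ [CFMOZ, CMO]. For $sp\le2$ there is a loss. In that range, $g\in W^{s,p}$ was obtained for $s=1$, $p>1+k$ in [CFMOZ], and for $sp=2$, $\frac12<s<1$ by Baisón, Clop and Orobitg [BCO]. For $sp<2$, Prats [P2] proved that $\bar\partial f\in W^{s,q}$ when $\frac1q>\frac1p+\frac k{1+k}$, provided $p>K$. He conjectured that the last restriction can be removed.

*Domains.* Following [MOV, CMO], Prats [P1] proved the following for Lipschitz domains, $s\in\mathbb N$ and $p>2$: if $N\in B^{s-1/p}_{p,p}$ and $\mu\in W^{s,p}(\Omega)$ is a coefficient on $\Omega$, then $f\in W^{s+1,p}(\Omega)$. Astala, Prats and Saksman [APS] proved this for $0<s<1$, $sp>2$, leaving non-integer $s>1$ open. Quantitative versions for $s=1$ are in [DGW]. All these results need $sp>2$, which forces a $C^1$ boundary.

*Necessity.* Prats expected his condition to be sharp for $s=1$, by analogy with the linear problem. For Lipschitz domains and $1/p<s\le1$, Cruz and Tolsa [CT] showed that $N\in B^{s-1/p}_{p,p}$ implies $\mathcal S\chi_\Omega\in W^{s,p}(\Omega)$. Tolsa [To] proved the converse when the Lipschitz constant is small. For Riemann maps and $sp>2$, the corresponding boundary condition is shown to be optimal in [APS].

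### New results

**Theorem A.** *We have $\mu\in W^{s,p}(\mathbb C)$ if and only if $\log\partial f\in W^{s,p}(\mathbb C)$. In that case, with $C=C(k,s,p)$,*
$$C^{-1}\|\mu\|_{\dot W^{s,p}}\le\|\log\partial f\|_{\dot W^{s,p}}\le C\|\mu\|_{\dot W^{s,p}}.$$

**Theorem B.** *Let $\Omega$ be a chord-arc domain with $N\in B^{s-1/p}_{p,p}$ (which is automatic if $sp<1$). Let $\mu\in W^{s,p}(\Omega)$ be a coefficient on $\Omega$. Then*
$$\|\log\partial f\|_{W^{s,p}(\Omega)}\le C\big(1+\|\mu\|_{W^{s,p}(\Omega)}+\|N\|_{B^{s-1/p}_{p,p}}\big),\tag{1.1}$$
*where $C$ depends only on $k,s,p$ and the chord-arc character of $\Omega$. Moreover, $Df\in W^{s,q}(\Omega)$*

1. *for $q=p$, if $sp>2$;*
2. *for all $1<q<p$, if $sp=2$;*
3. *whenever $\frac1p+\frac k{1+k}<\frac1q<1$, if $sp<2$.*

Case 1 contains the theorem of [P1] and settles the Sobolev range left open in [APS]. In case 2 one cannot in general take $q=p$ [CFMOZ]. In case 3 the constant $\frac k{1+k}$ cannot be lowered: take $f=z|z|^{1/K-1}$ in the unit disc and let $sp\uparrow2$.

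**Theorem C.** *Let $\Omega$ be a chord-arc domain and $sp>1$. The following are equivalent.*

- (a) $N\in B^{s-1/p}_{p,p}$.
- (b) $\log\partial f\in W^{s,p}(\Omega)$ *for every coefficient $\mu\in W^{s,p}(\Omega)$ on $\Omega$.*
- (c) $\log\partial f\in W^{s,p}(\Omega)$ *for one such coefficient with $\operatorname{ess\,inf}_\Omega|\mu|>0$.*
- (d) $\mathcal S\chi_\Omega\in W^{s,p}(\Omega)$.

*If $sp>2$, they are also equivalent to:*

- (e) $Df\in W^{s,p}(\Omega)$ *for every coefficient $\mu\in W^{s,p}(\Omega)$ on $\Omega$.*

The implication (e)⇒(a) is the sharpness expected in [P1], now for every $s$. The implication (d)⇒(a) is Tolsa's theorem without flatness, without a graph hypothesis and without the restriction $s\le1$. For $s=1$ and $p=2$, condition (a) describes the Weil–Petersson curves [Bi]. So (b), (c) and (d) characterize that class among chord-arc curves.

The conjecture in [P2] concerns the real-linear equation. The next theorem proves it for all $q>1$. We do not consider $q\le1$.

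**Theorem D.** *Let $\mu_1,\mu_2\in W^{s,p}(\mathbb C)$ with $|\mu_1|+|\mu_2|\le k$. Every $W^{1,2}_{\rm loc}(\mathbb C)$ solution of $\bar\partial f=\mu_1\partial f+\mu_2\overline{\partial f}$ has $Df\in W^{s,q}_{\rm loc}$ whenever $\frac1p+\frac k{1+k}<\frac1q<1$.*

### Method

We never invert $I-\mu\mathcal S$ on a Sobolev space. We first show that the nonlinear map $\mu\mapsto\log\partial f$ is of weak type $(1,1)$. This lets us compare $f$, at each scale, with a map whose coefficient and interface are polynomial. The error is linear in the $L^1$ distance of the coefficients, and a Campanato iteration gives Theorems A and B. Necessity is proved by an approximate Schwarz reflection, in which $\bar z$ is approximated by holomorphic polynomials in $(z,f(z))$.

Several ideas are borrowed. The treatment of the logarithm through difference quotients and holomorphic dependence follows [AIPS]. The linear equation for $\log\partial f$ is classical and is used in [CFMOZ]. The pairing of weak type estimates with oscillations of exponent below one is as in Dong and Kim [DK]. The reflection argument is in the spirit of the theory of Schwarz functions [Sa].

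## 2. Preliminaries

Fix an integer $m>s$. Let $\mathcal P_j$ be the space of complex polynomials in $x,y$ of degree $<j$. Write $\mathbb D_r=B(0,r)$ and $\mathbb D=\mathbb D_1$. Let $\langle u\rangle_E$ be the mean of $u$ on $E$, and let $M$ be the Hardy–Littlewood maximal operator. Put
$$\omega_j(u;E)=\min_{P\in\mathcal P_j}\langle|u-P|\rangle_E,\qquad \sigma(u;E)=\min_{P\in\mathcal P_m}\langle|u-P|^{1/2}\rangle_E^2\le\omega_m(u;E).$$

We use two elementary facts. First, if $E$ fills a fixed proportion of a disc $B$, then $\sup_B|P|\le C\langle|P|^{1/2}\rangle_E^2$ for $P\in\mathcal P_m$. In particular, an optimal polynomial for $u$ on $E$ differs from $\langle u\rangle_B$ by at most $C\|u\|_{BMO}$ on $B$. Second, for $u\in W^{1,1}(\mathbb D)$ there is $F\in\mathcal P_{m+1}$ with
$$\|u-F\|_{W^{1,1}(\mathbb D)}\le C\omega_m(Du;\mathbb D).\tag{2.1}$$
This follows from Poincaré's inequality, because averaged Taylor polynomials are $L^1$-bounded projections that commute with differentiation.

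We dilate a chord-arc domain so that its boundary curves have diameters and mutual distances at least $10$. Such a domain is uniform. Both it and its complement fill a fixed proportion of each disc of radius at most $1$ centred on the boundary. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, let $\gamma$ parametrize the boundary curves by arc length, and put
$$\beta(\tau,t)=\frac1t\min_{\deg\Gamma\le m}\ \sup_{[\tau-t,\tau+t]}|\gamma-\Gamma|\le1,\qquad \mathcal E=\sum_{j\ge0}2^{j(sp-1)}\int\beta(\tau,2^{-j})^p\,d\tau .$$
Here $\Gamma$ ranges over complex polynomials of one real variable.

We quote three standard results on function spaces.

**(F1)** ([Do]; [Tr1, §3.5.1].) For $u\in W^{s,p}(\mathbb C)$,
$$\Big\|\Big(\sum_{j\in\mathbb Z}\big(2^{js}\omega_m(u;B(\cdot,2^{-j}))\big)^2\Big)^{1/2}\Big\|_p\le C\|u\|_{\dot W^{s,p}}.$$
The same holds if $\omega_m$ is defined with $L^{\min(p,2)}$ means.

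**(F2)** ([Tr1, §3.5.1], applied to $\gamma\in B^{s+1-1/p}_{p,p}$.) If $sp\ge1$, then $1+\mathcal E^{1/p}\approx1+\|N\|_{B^{s-1/p}_{p,p}}$, and either side is finite when the other is. If $sp<1$, then trivially $\mathcal E\le C$.

**(F3)** (Smooth atoms: [FJ]; [Tr2, §1.5].) For dyadic squares $Q$ of side $\ell(Q)\le1$, let $a_Q$ be supported in $2Q$, with $|D^ia_Q|\le c_Q\ell(Q)^{-i}$ for $0\le i\le m$. Then
$$\Big\|\sum a_Q\Big\|_{W^{s,p}}\le C\Big\|\Big(\sum\big(\ell(Q)^{-s}c_Q\chi_Q\big)^2\Big)^{1/2}\Big\|_p .$$
The series converges in $L^p$ when the right side is finite.

For the basic theory of quasiconformal maps we refer to [AIM].

## 3. The logarithm of the derivative

Let $f$ be a quasiconformal embedding of a Jordan domain or of $\mathbb C$. The quotient $\frac{f(z)-f(w)}{z-w}$ has a continuous logarithm $\Lambda_f(z,w)$ on $\{z\ne w\}$. Indeed, the fundamental group of this connected set is generated by the loop in which $z$ circles $w$, and $f$ preserves orientation. At almost every $w$ we define $\log\partial f(w)$ by
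$$\Lambda_f(z,w)=\log\partial f(w)+\operatorname{Log}\Big(1+\mu_f(w)\frac{\bar z-\bar w}{z-w}\Big)+o(1),\qquad z\to w.$$
This determines $\log\partial f$ up to one constant in $2\pi i\mathbb Z$. For principal maps we require $\Lambda_f(z,w)\to0$ as $z\to\infty$. Difference quotients multiply under composition, so up to a constant
$$\log\partial(F\circ\Phi)=(\log\partial F)\circ\Phi+\log\partial\Phi+\operatorname{Log}\Big(1+(\mu_F\circ\Phi)\frac{\overline{\bar\partial\Phi}}{\partial\Phi}\Big).\tag{3.1}$$

**Lemma 1.** *Let $F$ be the principal solution for $\mu$. Then*
$$\|\bar\partial F\|_1+\|\log\partial F\|_2^2+\|\log\partial F\|_{L^{1,\infty}}\le C(k)\|\mu\|_1 .$$
*If $F^\lambda$ is the principal solution for $\lambda\mu$, then $\lambda\mapsto\log\partial F^\lambda\in L^2$ is holomorphic for $|\lambda|<1/k$, with derivative $\mathcal S\mu$ at $0$.*

*Proof.* We have $F^\lambda=z+\sum_{n\ge1}\lambda^n\mathcal Ch_n$, where $h_n=(\mu\mathcal S)^{n-1}\mu$ and $\|h_n\|_2\le k^{n-1}\|\mu\|_2$. Hence $\|\partial F-1\|_2\le C\|\mu\|_2$ and
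$$\|\bar\partial F\|_1\le\|\mu\|_1+\|\mu\|_2\|\partial F-1\|_2\le C\|\mu\|_1.$$
Since $\mathcal S$ is of weak type $(1,1)$, also $\|\partial F-1\|_{L^{1,\infty}}\le C\|\mu\|_1$.

Fix $1<R<1/k$. Let $A$ be the one-dimensional maximal function, in the horizontal direction, of $\sum R^n|h_n+\mathcal Sh_n|$. Then $\|A\|_2\le C\|\mu\|_2$. For almost every $w$, all $t>0$ and $|\lambda|\le R$,
$$\Big|\frac{F^\lambda(w+t)-F^\lambda(w)}t-1\Big|\le A(w).$$
Thus the holomorphic function $\lambda\mapsto\Lambda_{F^\lambda}(w+t,w)$ vanishes at $0$ and has real part at most $A(w)$. By the Borel–Carathéodory inequality its modulus is at most $\frac{2|\lambda|}{R-|\lambda|}A(w)$.

As $t\to0$ this function tends to $\log\partial F^\lambda+\operatorname{Log}(1+\lambda\mu)$, almost everywhere and hence in $L^2$. Its derivative at $\lambda=0$ tends to $\partial_x\mathcal C\mu=\mathcal S\mu+\mu$. This proves the last assertion. It also gives $\|\log\partial F\|_2^2\le C\|\mu\|_2^2\le C\|\mu\|_1$. The weak type bound now follows from the inequality $|\xi|\le C|e^\xi-1|+|\xi|^2$, valid for all $\xi\in\mathbb C$. ∎

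**Lemma 2.** *Constants here depend only on $k$ and $m$.*

(i) *There is $\rho_0>0$ with the following property. If $f$ is a quasiconformal embedding of $\mathbb D$ with $|\mu|\le k$, then there is a holomorphic function $h$ on $\mathbb D_{\rho_0}$ with*
$$\|\log\partial f-h\|_{L^{1/2}(\mathbb D_{\rho_0})}\le C\|\mu\|_{L^1(\mathbb D)}.$$

(ii) *If $f$ is quasiconformal on $\mathbb C$, then for every disc or square $B$,*
$$\langle|g-\langle g\rangle_B|\rangle_B\le C,\qquad \langle|\partial f|^2\rangle_B^{1/2}\le C|e^{\langle g\rangle_B}|.$$

(iii) *If in addition $B$ is a disc and $P$ is optimal for $\omega_m(g;B)$, then*
$$\langle|\partial f-e^P|\rangle_{\frac12B}\le C|e^{\langle g\rangle_B}|\,\omega_m(g;B).$$

*Proof.* On $\mathbb D$ factor $f=\phi\circ F$, where $F$ is the principal solution for $\mu\chi_{\mathbb D}$ and $\phi$ is conformal. Then $g=(\log\phi')\circ F+\log\partial F$. The maps $F$ form a compact family of homeomorphisms.

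(i) Choose $c>0$ and $\rho_0\le c$ so that $B(F(0),4c)\subset F(\mathbb D)$ and $F(\mathbb D_{\rho_0})\subset B(F(0),c)$. Let $z_0=\langle F-z\rangle_{\mathbb D_{\rho_0}}$, which lies in $B(F(0),c)$, and let $h(z)=\log\phi'(z+z_0)$. By Koebe's theorem, $|\phi''/\phi'|\le C$ on $B(F(0),2c)$. Hence
$$|g-h|\le|\log\partial F|+C|F-z-z_0|\quad\text{on }\mathbb D_{\rho_0}.$$
Since $\|F-z\|_{L^1(\mathbb D)}\le C\|\bar\partial F\|_1$, Lemma 1 and Kolmogorov's inequality give (i).

(ii) By Koebe's theorem, $(\log\phi')\circ F$ is within $C$ of a constant on $\mathbb D_{1/2}$. Also $\|\log\partial F\|_2+\|\partial F-1\|_2\le C$. Rescaling gives (ii).

(iii) Normalize $B=\mathbb D$ and $\langle g\rangle_B=0$, so that $|P|\le C$. Apply the Calderón–Zygmund decomposition to $|g-P|$ on $[-\frac12,\frac12]^2$ at a large fixed height. Off the stopping squares, $|e^g-e^P|\le C|g-P|$. The stopping squares $Q$ have total area at most $C\omega_m(g;B)$, and $|\langle g\rangle_Q|\le C$. By (ii), $\int_Q|\partial f-e^P|\le C|Q|$ for each of them. ∎

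## 4. Decay of oscillation

### Polynomial models

A *model* consists of polynomials $\nu_\pm\in\mathcal P_m$ and a polynomial curve $\Gamma(t)$ of degree at most $m$, all with coefficients bounded by a fixed constant, such that
$$|\nu_\pm(0)|\le k':=\tfrac{1+k}2,\qquad \Gamma(0)=0,\qquad \Gamma'(0)\ge c>0 .$$
In a small disc $\mathbb D_\rho$, the arc of $\Gamma$ through $0$ is a graph of small slope. It divides the disc into two sides $H_\pm$, labelled in either order.

Put $L_\pm=\bar\partial-\nu_\pm\partial$. These operators are elliptic near $0$, so the arc is non-characteristic. By the Cauchy–Kovalevskaya theorem, the problems
$$L_\pm\Phi_\pm=0,\qquad\Phi_\pm(\Gamma(t))=t$$
have real-analytic solutions on $\mathbb D_\rho$. The radius $\rho$ and the bounds on all derivatives are uniform over the models.

Let $\Phi=\Phi_\pm$ on $H_\pm$. This map is continuous. At the origin,
$$\partial_x\Phi_\pm=\frac1{\Gamma'(0)},\qquad\partial_y\Phi_\pm=\frac i{\Gamma'(0)}\,\frac{1-\nu_\pm(0)}{1+\nu_\pm(0)},$$
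and the last two numbers lie in a fixed compact subset of the upper half-plane. For small $\rho$, the differential of $\Phi$ therefore takes values in a bounded convex set of matrices whose determinants are bounded below. Integrating along segments shows that $\Phi$ is uniformly bi-Lipschitz on $\mathbb D_\rho$. Its Beltrami coefficient is $\nu_\pm$ on $H_\pm$.

The point of the next lemma is that its estimate has no inhomogeneous term.

**Lemma 3.** *Let $\rho$ be small enough and $0<r\le\rho$. Let $h$ be holomorphic on $\Phi(\mathbb D_r)$ and put $G=h\circ\Phi+\log\partial\Phi$. Then for all $P_\pm\in\mathcal P_m$,*
$$\sum_\pm\|G-P_\pm\|_{C^{m+1}(H_\pm\cap\mathbb D_{r/2})}\le C_r\sum_\pm\|G-P_\pm\|_{L^{1/2}(H_\pm\cap\mathbb D_r)}.$$

*Proof.* Let $w=w_\pm=G-P_\pm$ on $H_\pm$. Write $\|w\|_j$ for the sum of its $C^j$ norms on the two sets $H_\pm\cap\mathbb D_{r/2}$. These norms are finite.

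Differentiating $L_\pm\Phi_\pm=0$ gives $L_\pm\log\partial\Phi_\pm=\partial\nu_\pm$. Hence
$$R_\pm:=L_\pm w_\pm=\partial\nu_\pm-L_\pm P_\pm$$
are polynomials of bounded degree.

Differentiating the Cauchy data gives $\partial\Phi_\pm\circ\Gamma=1/q_\pm$, where $q_\pm=\Gamma'+(\nu_\pm\circ\Gamma)\overline{\Gamma'}$. These are polynomials in $t$ with $|q_\pm(0)|\ge c(1-k')$. The term $h\circ\Phi$ does not jump across the arc. So the jump $J=(w_+-w_-)\circ\Gamma$ equals
$$\log q_--\log q_+-(P_+-P_-)\circ\Gamma+\text{const}.$$
Therefore $R_0=q_+q_-J'$ is also a polynomial of bounded degree. Let $A=|J(0)|+\|R_0\|+\|R_+\|+\|R_-\|$, using coefficient norms. Equivalence of norms in finite dimensions gives
$$A\le C\|w\|_1 .$$

The data $R_\pm$ and $J$ extend holomorphically to fixed complex neighbourhoods of the origin, with bounds $CA$. By linearity and Cauchy–Kovalevskaya, if $\rho$ was chosen small enough, there are $v_\pm$ with
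$$L_\pm v_\pm=R_\pm,\qquad v_+\circ\Gamma=J,\qquad v_-\circ\Gamma=0,\qquad\|v_\pm\|_{C^{m+1}(\mathbb D_\rho)}\le CA.$$
The function equal to $w_\pm-v_\pm$ on $H_\pm$ is locally Lipschitz and solves the Beltrami equation of $\Phi$. So it equals $h_1\circ\Phi$ with $h_1$ holomorphic. Subharmonicity of $|h_1|^{1/2}$ and Cauchy's estimates give
$$\|w\|_{m+1}\le C\big(\|w\|_{L^{1/2}(\mathbb D_r)}+A\big)\le C\big(\|w\|_{L^{1/2}(\mathbb D_r)}+\|w\|_1\big).$$
The sets $H_\pm\cap\mathbb D_{r/2}$ are uniformly Lipschitz, so $\|w\|_1\le\eta\|w\|_{m+1}+C_\eta\|w\|_{L^{1/2}(\mathbb D_r)}$ for every $\eta>0$. Choose $\eta$ small and absorb. ∎

### The decay estimates

**Proposition 4.** *Let $0<\theta<1$. In the following, $C$ does not depend on $\theta$.*

(a) *For every disc $B$,*
$$\sigma(g;\theta B)\le C\theta^m\sigma(g;B)+C_\theta\,\omega_m(\mu;B).$$

(b) *Let $\mu$ be a coefficient on a chord-arc domain $\Omega$, and let $B=B(\gamma(\tau),t)$ with $t\le1$. Put $\sigma^*(B)=\sigma(g;B\cap\Omega)+\sigma(g;B\setminus\Omega)$. Then*
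$$\sigma^*(\theta B)\le C\theta^m\sigma^*(B)+C_\theta\big(\omega_m(\mu;B\cap\Omega)+\beta(\tau,t)\big).$$

(c) *For every disc $B$,*
$$\sigma(\mu;\theta B)\le C\theta^m\sigma(\mu;B)+C_\theta\,\omega_m(g;B).$$

*Proof.* Normalize $B=\mathbb D$ and $\langle g\rangle_B=0$. We may assume that $\theta$ is small. In each case let $\varepsilon$ be the quantity multiplying $C_\theta$. The left sides are bounded, by Lemma 2(ii) and $|\mu|\le1$, so we may also assume that $\varepsilon$ is small.

(b) *Choice of the model.* Take $\tau=0$. Choose $\nu\in\mathcal P_m$ and $\Gamma$ with
$$\langle|\mu-\nu|\rangle_{\mathbb D\cap\Omega}\le\varepsilon,\qquad\Gamma(0)=0,\qquad|\gamma-\Gamma|\le2\varepsilon\ \text{ on }[-1,1].$$
Their coefficients are bounded. Averaging over $\Omega\cap\mathbb D_\eta$ gives $|\nu(0)|\le k+C\eta+C\varepsilon\eta^{-2}$, so $|\nu(0)|\le k'$ for small $\varepsilon$. Similarly, $|\gamma(\eta)|\ge c\eta$ gives a lower bound for $|\Gamma'(0)|$. After a rotation, $(\nu_+,\nu_-,\Gamma)=(\nu,0,\Gamma)$ is a model.

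By the chord-arc condition, $\partial\Omega\cap\mathbb D_\rho\subset\gamma([-C\rho,C\rho])$. For small $\rho$ this set lies within vertical distance $C\varepsilon$ of the model graph. The two parts of $\mathbb D_\rho$ outside that strip are connected and miss $\partial\Omega$. Both $\Omega$ and its complement fill a fixed proportion of $\mathbb D_\rho$, so one part lies in $\Omega$ and the other in the complement. With the sides labelled accordingly,
$$|(\Omega\triangle H_+)\cap\mathbb D_\rho|\le C\varepsilon,\qquad\|\mu-\mu_\Phi\|_{L^1(\mathbb D_\rho)}\le C\varepsilon.\tag{4.1}$$

*Comparison.* The map $f\circ\Phi^{-1}$ is uniformly quasiconformal, and its coefficient is bounded in modulus by $C|\mu-\mu_\Phi|\circ\Phi^{-1}$. Apply Lemma 2(i) to it on a fixed disc about $0$, and use (3.1). We obtain a fixed $r>0$ and a function $G$ as in Lemma 3 with
$$\|g-G\|_{L^{1/2}(\mathbb D_r)}\le C\varepsilon.\tag{4.2}$$

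By Cauchy–Schwarz, $\|u\|_{L^{1/2}(E)}\le|E|\,\|u\|_{L^1(E)}$. Since $\|g\|_{L^1(\mathbb D)}\le C$, (4.1) gives, for every $P\in\mathcal P_m$ with bounded coefficients,
$$\|g-P\|_{L^{1/2}((\Omega\triangle H_+)\cap\mathbb D_\rho)}\le C\varepsilon.\tag{4.3}$$

Let $P_\pm$ be the optimal polynomials for $\sigma^*(\mathbb D)$. They are bounded. By (4.2), (4.3) and Lemma 3,
$$\sum_\pm\|G-P_\pm\|_{C^m(H_\pm\cap\mathbb D_{r/2})}\le C(\sigma^*(\mathbb D)+\varepsilon).$$
So the one-sided Taylor polynomials $Q_\pm\in\mathcal P_m$ of $G$ at $0$ are bounded, and
$$|G-Q_\pm|\le C\theta^m(\sigma^*(\mathbb D)+\varepsilon)\quad\text{on }H_\pm\cap\mathbb D_\theta .$$
Using (4.2) and (4.3) once more proves (b).

(a) Argue in the same way with $\nu_+=\nu_-=\nu$, $\Gamma(t)=t$ and $P_+=P_-$. Now $\Phi_+=\Phi_-$, so $G$ is smooth and $Q_+=Q_-$.

(c) Let $P$ be optimal for $\omega_m(g;\mathbb D)$ and put $e_0=(\partial f-e^P)\chi_{\mathbb D_{1/2}}$. By Lemma 2(iii), $\|e_0\|_1\le C\varepsilon$. Let $\bar{\mathcal C}$ and $\bar{\mathcal S}$ be the transforms with conjugate kernels. Put
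$$\tilde f=f-\bar{\mathcal C}e_0,\qquad\tilde\mu=e^{-P}\bar\partial\tilde f.$$
On $\mathbb D_{1/2}$ we have $\partial\tilde f=e^P$, so $\tilde f$ is smooth there, and $e^P(\mu-\tilde\mu)=\bar{\mathcal S}e_0-\mu e_0$. Hence $\|\mu-\tilde\mu\|_{L^{1/2}(\mathbb D_{1/2})}\le C\varepsilon$.

Let $\nu$ be optimal for $\sigma(\mu;\mathbb D)$ and put $w=\tilde\mu-\nu$. Then $\partial(e^Pw)=e^PR$, where $R=\bar\partial P-\nu\,\partial P-\partial\nu$ is a polynomial of bounded degree. So $\|R\|\le C\|w\|_{C^1(\mathbb D_{1/4})}$. The function $e^Pw-\bar{\mathcal C}(\chi_{\mathbb D}e^PR)$ is antiholomorphic, whence
$$\|w\|_{C^{m+1}(\mathbb D_{1/4})}\le C\big(\|w\|_{L^{1/2}(\mathbb D_{1/2})}+\|R\|\big).$$
Absorb $\|R\|$ as in Lemma 3. This gives $|D^m\tilde\mu|\le C(\sigma(\mu;\mathbb D)+\varepsilon)$ on $\mathbb D_{1/4}$, and Taylor's formula proves (c). ∎

## 5. Proofs of Theorems A and B

**Lemma 5.** *Let $\Omega$ be $\mathbb C$ or a chord-arc domain. For $u\in L^p(\Omega)$ put*
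$$\mathcal Gu(x)=\Big(\sum_{j\ge0}\big(2^{js}\sigma(u;\Omega\cap B(x,2^{-j}))\big)^2\Big)^{1/2}.$$
*Then $\|u\|_{W^{s,p}(\Omega)}\le C(\|u\|_{L^p(\Omega)}+\|\mathcal Gu\|_{L^p(\Omega)})$.*

*Proof.* For $j\ge0$ let $\mathcal D_j$ be the set of dyadic squares of side $2^{-j-4}$ whose doubles meet $\Omega$. Take smooth functions $\varphi_Q$ supported in $2Q$, with the usual derivative bounds and with $\sum_{\mathcal D_j}\varphi_Q=1$ on $\Omega$. The set $E_Q=4Q\cap\Omega$ has measure comparable to $|Q|$. Let $P_Q$ be optimal for $\sigma(u;E_Q)$.

Put $a_Q=\varphi_QP_Q$ for $Q\in\mathcal D_0$, and
$$a_Q=\varphi_Q\sum_{Q'\in\mathcal D_{j-1}}\varphi_{Q'}(P_Q-P_{Q'})\qquad(Q\in\mathcal D_j,\ j\ge1).$$
On $\Omega$, the sum of the $a_Q$ of generations $0,\dots,j$ is $\sum_{\mathcal D_j}\varphi_QP_Q$. This tends to $u$ at every Lebesgue point.

If $2Q$ meets $2Q'$ and $x\in E_Q$, then $E_Q\cup E_{Q'}\subset B(x,2^{-j})$. Comparing $P_Q$ and $P_{Q'}$ with the optimal polynomial on $\Omega\cap B(x,2^{-j})$ shows that (F3) applies with
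$$c_Q=C\inf_{x\in E_Q}\sigma(u;\Omega\cap B(x,2^{-j}))\quad(j\ge1),\qquad c_Q=C\langle|u|\rangle_{E_Q}\quad(j=0).$$
Since $\chi_Q\le CM\chi_{E_Q}$, the Fefferman–Stein vector-valued maximal inequality finishes the proof. ∎

Fix $a\in(s,m)$, and fix $\theta=2^{-n}$ such that $C\theta^m\le\theta^a$ in Proposition 4.

**Proof of Theorem A.** Iterate Proposition 4(a). The remainder tends to zero because $g\in BMO$, so
$$\sigma(g;B(x,t))\le C\sum_{i\ge0}2^{-ia}\omega_m(\mu;B(x,2^it)).$$
We have $g\in L^p$, since $g\in BMO$ and $g=O(|z|^{-2})$ at infinity. Young's inequality for sequences, (F1) and Lemma 5 give
$$\|g\|_{W^{s,p}}\le C\big(\|g\|_p+\|\mu\|_{\dot W^{s,p}}\big).$$
Applying this to $f(Rz)/R$ gives $\|g\|_{\dot W^{s,p}}\le C(R^{-s}\|g\|_p+\|\mu\|_{\dot W^{s,p}})$. Let $R\to\infty$. The converse follows in the same way from Proposition 4(c). ∎

**Proof of Theorem B.** Let $\tilde\mu\in W^{s,p}(\mathbb C)$ extend $\mu|_\Omega$ with comparable norm. For $x\in\Omega$ let $\gamma(\tau_x)$ be a nearest boundary point. Iterate Proposition 4(a) over the radii below $d(x)$. For larger radii use $B(x,T)\subset B(\gamma(\tau_x),2T)$ and iterate Proposition 4(b). Stop at a radius comparable to $1$. With $t\le1$ and $T$ dyadic, this gives
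$$\sigma(g;\Omega\cap B(x,t))\le Ct^a+C\sum_{t\le T\le1}\Big(\frac tT\Big)^a\Big(\omega_m(\tilde\mu;B(x,2T))+\beta(\tau_x,T)\mathbf 1_{T\ge d(x)}\Big).$$
By Young's inequality and (F1),
$$\|\mathcal Gg\|_{L^p(\Omega)}\le C\big(1+\|\mu\|_{W^{s,p}(\Omega)}+\|Y\|_{L^p(\Omega)}\big),\qquad Y(x)=\sum_{d(x)\le T\le1}T^{-s}\beta(\tau_x,T).$$

Hölder's inequality gives
$$Y(x)^p\le C\sum_{d(x)\le T\le1}\Big(\frac T{d(x)}\Big)^{1/2}T^{-sp}\beta(\tau_x,T)^p.$$
For $\eta\le T$, the $\eta$-neighbourhood of an arc of length $T$ has area at most $C\eta T$. Hence, for each parameter interval $I$ of length $T$,
$$\int_{\{\tau_x\in I,\ d(x)\le T\}}\Big(\frac T{d(x)}\Big)^{1/2}dx\le CT^2.$$
Also $\beta(\tau_x,T)\le2\beta(\tau,2T)$ whenever $\tau_x,\tau\in I$. Summing over $I$ and $T$ gives $\|Y\|_p^p\le C(1+\mathcal E)$. Lemmas 1 and 2(ii) give $\|g\|_{L^p(\Omega)}\le C$. Now (1.1) follows from Lemma 5 and (F2).

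Next we show:
$$\text{if }\partial f\in L^r(\Omega),\ r\le\infty,\text{ and }\tfrac1q=\tfrac1p+\tfrac1r<1,\text{ then }Df\in W^{s,q}(\Omega).\tag{5.1}$$
Run the construction of Lemma 5 for the pair $(g,\mu)$. It gives pairs of polynomials $(P_Q,\nu_Q)$ and numbers $c_Q$ whose square function in (F3) lies in $L^p$. In the definition of $a_Q$, replace each pair by $(e^{P_Q},\nu_Qe^{P_Q})$. The new partial sums tend to $Df$ almost everywhere in $\Omega$.

The polynomials $P_Q-\langle g\rangle_{E_Q}$ and $\nu_Q$ are bounded on any fixed dilate of $Q$. So the new atoms of generation $j\ge1$ have coefficients at most $Cc_Q|e^{\langle g\rangle_{E_Q}}|$. There are only finitely many atoms of generation $0$. By Jensen's inequality,
$$|e^{\langle g\rangle_{E_Q}}|\le\langle|\partial f|\rangle_{E_Q}\le C\inf_QM(\chi_\Omega\partial f).$$
Thus (F3) and Hölder's inequality prove (5.1).

If $sp>2$, then $g$ is bounded on $\Omega$ and we take $r=\infty$. If $sp=2$, then $W^{s,p}\subset VMO$, so $e^{|g|}\in L^r(\Omega)$ for every finite $r$. In all cases Astala's theorem [As] gives $\partial f\in L^r(\Omega)$ for $r<1+1/k$. This proves the three assertions. ∎

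## 6. Proof of Theorem C

Theorem B gives (a)⇒(b), and (a)⇒(e) when $sp>2$. Clearly (b)⇒(c).

For (a)⇒(d), take $\mu=\frac12\chi_\Omega$. By Lemma 1, $\mathcal S\mu$ is the mean of $\bar\lambda\log\partial F^\lambda$ over $|\lambda|=1$. By (1.1), these functions lie in a ball of $W^{s,p}(\Omega)$. The intersection of this ball with $L^2(\Omega)$ is convex and closed in $L^2(\Omega)$, so (d) follows.

For (e)⇒(c), fix $0<\eta<\min(1,s-2/p)$ and take $\mu=k\chi_\Omega$ with $K<1+\eta$. Then $Df\in C^\eta(\overline\Omega)$. If $\partial f$ vanished at some $z_0\in\overline\Omega$, we would have $|f(z)-f(z_0)|\le C|z-z_0|^{1+\eta}$ in $\Omega$. This contradicts the local $1/K$-Hölder continuity of $f^{-1}$. So near each point of $\overline\Omega$, the function $g|_\Omega$ is a smooth function of $\partial f$. For $sp>2$, the space $W^{s,p}$ is stable under smooth superposition, and (c) follows.

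It remains to show that each of (c) and (d) implies (a). Put $\alpha=sp>1$.

- In case (c), let $u=f$ and $U=(g,\mu)$.
- In case (d), let $u=\mathcal C\chi_\Omega$ and $U=\mathcal S\chi_\Omega$.

In both cases $u$ is continuous on $\mathbb C$ and holomorphic off $\overline\Omega$, and $U\in BMO(\mathbb C)\cap W^{s,p}(\Omega)$. Constants may now depend on all the data, but not on location or scale.

### Step 1. Approximating $\bar z$ by holomorphic polynomials in $(z,u)$

Take a family of Whitney discs $B=B(w_B,r_B)$, with $r_B=c\,d(w_B)\le\frac14$ and $c\le\frac1{10}$. We require that the discs have bounded overlap and that the discs $\frac14B$ cover $\Omega$. Call $B$ and $B'$ *neighbours* if $\frac14B$ meets $\frac14B'$. In that case $\frac14B\subset B'$.

To each $B$ attach affine coordinates $(Z,V)$ on the space $\mathbb C^2$ of points $(z,v)$. Put $Z=(z-w_B)/r_B$, and
$$V=\frac{e^{-\langle g\rangle_B}(v-u(w_B))}{r_B}\ \text{ in case (c)},\qquad V=\frac{v-u(w_B)}{r_B}-\langle U\rangle_BZ\ \text{ in case (d)}.$$
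The graph of $u$ becomes $V=u_B(Z)$, with $|u_B(Z)|\le C(1+|Z|)^C$ on $\mathbb C$. In case (c) this follows from Lemma 2(ii) and quasisymmetry. In case (d) it follows from $Du\in BMO$ and Morrey's inequality. By the $BMO$ bound, the coordinates of neighbours differ by a bounded affine map with bounded inverse.

For a holomorphic polynomial $T(z,v)$ of degree at most $m$, let $\|T\|_B$ be its coefficient norm in the variables $(Z,V)$. Then
$$|T(z,u(z))|\le C\|T\|_B\,(1+|z-w_B|/r_B)^C\qquad(z\in\mathbb C).\tag{6.1}$$

**Lemma 6.** *There are numbers $0<\delta_B\le1$ with $\sum_B\delta_B^{mp}r_B^{2-\alpha}<\infty$, and holomorphic polynomials $T_B$ of degree at most $m$, such that for all $B$ and all neighbours $B'$ of $B$,*
$$\|T_B-\bar w_B\|_B\le Cr_B,\qquad\|T_B-T_{B'}\|_B\le Cr_B(\delta_B^m+\delta_{B'}^m).\tag{6.2}$$

*Proof.* Write $\omega_j(x,t)=\omega_j(U;\Omega\cap B(x,t))$. By (F1), the function
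$$\mathcal N(x)=1+\sup_{t\le1}t^{-s}\omega_m(x,t)$$
belongs to $L^p(\Omega)$. Define $\delta_B^m=\min(1,r_B^s\inf_B\mathcal N)$. The required sum is then finite.

Telescoping the optimal polynomials over dyadic radii gives, for $1\le j\le m$,
$$\omega_j(x,t)\le Ct^j+C\sum_{i\ge0,\ 2^it\le1}2^{-ij}\omega_m(x,2^it).$$
Since $\omega_m$ is bounded, $\omega_m(x,T)\le C(T^s\mathcal N(x))^{j/m}$. Since $sj/m<j$, the resulting series converges geometrically. Hence
$$\omega_j(U;2B)\le C\delta_B^j\qquad(1\le j\le m).\tag{6.3}$$

Fix $B$, put $\delta=\delta_B$, and work in the variable $Z$. In case (c), let $P,\nu\in\mathcal P_m$ be $L^1$-optimal on $\mathbb D_2$ for $g-\langle g\rangle_B$ and $\mu$. By (6.3), their derivatives of order $j$ are $O(\delta^j)$ for $0\le j\le m$. The same then holds for $(e^P,\nu e^P)$. By Lemma 2(iii), this pair is within $C\delta^m$ of $Du_B$ in $L^1(\mathbb D)$. Therefore
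$$\omega_j(Du_B;\mathbb D)\le C\delta^j\qquad(1\le j\le m).$$
In case (d) this is just (6.3).

By (2.1) there is $F\in\mathcal P_{m+1}$ with $\|u_B-F\|_{W^{1,1}(\mathbb D)}\le C\delta^m$. Its constant term is bounded, and its terms of degree $j+1$ are $O(\delta^j)$. Write its affine part as $F(0)+c_1Z+c_2\bar Z$. We have $\langle|\bar\partial u_B|\rangle_{\mathbb D}\ge c>0$; in case (c) this uses Jensen's inequality and the lower bound for $|\mu|$. So $|c_2|\ge c/2$ if $\delta$ is at most a small constant $\delta_0$.

Assume $\delta\le\delta_0$. The polynomial $\hat F(Z)=\delta\,(F(Z/\delta)-F(0))$ has bounded coefficients. Treat $Z$ and $\bar Z$ as independent variables, and solve $V=\hat F$ for $\bar Z$ by the implicit function theorem. The Taylor polynomial $\hat T(Z,V)$ of degree $m$ of the solution has bounded coefficients, vanishes at $0$, and satisfies $\hat T(Z,\hat F(Z))=\bar Z+O(|Z|^{m+1})$. Therefore
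$$T(Z,V)=\delta^{-1}\hat T\big(\delta Z,\delta(V-F(0))\big)$$
has bounded coefficients, and $T(Z,F(Z))=\bar Z+O(\delta^m)$ on $\mathbb D$. Put $T_B=\bar w_B+r_BT$. Since $u_B$ and $F$ are bounded on $\mathbb D$,
$$\langle|T_B(z,u(z))-\bar z|\rangle_B\le Cr_B\delta_B^m.\tag{6.4}$$
If $\delta>\delta_0$, put $T_B=\bar w_B$.

The first bound in (6.2) is now clear. It implies the second unless $\delta_B,\delta_{B'}\le\delta_0$. In that remaining case, since $|c_2|\ge c/2$, every holomorphic polynomial $R(Z,V)$ of degree at most $m$ satisfies
$$\|R\|\le C\int_{\mathbb D_{1/4}}|R(Z,F(0)+c_1Z+c_2\bar Z)|\le C\int_{\mathbb D_{1/4}}|R(Z,u_B(Z))|+C\delta_0\|R\|.$$
For small $\delta_0$ the last term is absorbed. Apply this to $T_B-T_{B'}$ and use (6.4) for both discs. ∎

### Step 2. Sequences indexed by arcs

Fix a boundary curve, and let $\Omega^*$ be the component of $\hat{\mathbb C}\setminus\overline\Omega$ that it bounds. Let $\psi:\{|\zeta|>1\}\cup\{\infty\}\to\Omega^*$ be conformal, with $\psi(\infty)=\infty$ if $\infty\in\Omega^*$.

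The letters $I,J$ now denote dyadic arcs of the unit circle $\mathbb T$, with length normalized by $|\mathbb T|=1$. Let $3I$ be the union of $I$ and the adjacent arcs of its generation. Let $I=I_0\subset I_1\subset\dots\subset I_L=\mathbb T$ be the ancestors of $I$. Let $\ell_I$ be the length of $\psi(I)$, and put
$$W_I=\{\rho\xi:\ \xi\in3I,\ |I|\le\rho-1\le2|I|\}.$$

We use the standard distortion estimates for quasidisks [Po, Chapter 5]. For $\zeta\in W_I$ we have $|I||\psi'(\zeta)|\approx\ell_I$ and $\operatorname{dist}(\psi(\zeta),\psi(I))\le C\ell_I$. Moreover, for some $\kappa>0$,
$$c\,2^{\kappa i}\le\ell_{I_i}/\ell_I\le C\,2^{(2-\kappa)i}.\tag{6.5}$$
The lengths within one generation add up, so (6.5) gives $\sum_{I\subset J}\ell_I^{1+\eta}\le C_\eta\ell_J^{1+\eta}$ for every $\eta>0$.

Let $X^r$ be the set of nonnegative sequences $(a_I)$ with $\sum_Ia_I^r\ell_I^{2-\alpha}<\infty$. Define
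$$(\mathcal H_ba)_I=\sum_{J\supset I}\Big(\frac{\ell_I}{\ell_J}\Big)^ba_J,\qquad a^*_I=\sum_{J\subset3I,\ |J|\le|I|}\frac{\ell_J}{\ell_I}\,a_J .$$
For $r>1$ we have two Hardy inequalities:
$$a\in X^r\ \Longrightarrow\ a^*\in X^r,\quad\text{and}\quad\mathcal H_ba\in X^r\ \text{ if }br>\alpha.\tag{6.6}$$
Indeed, Hölder's inequality gives $(\mathcal H_ba)_I^r\le C\sum_{J\supset I}(\ell_I/\ell_J)^\alpha a_J^r$, and we sum using $\sum_{I\subset J}\ell_I^2\le C\ell_J^2$. It also gives $(a_I^*)^r\le C_\eta\sum_J(\ell_J/\ell_I)^{1-\eta}a_J^r$, with $J$ as in the definition of $a_I^*$. For $\eta<\alpha-1$ and fixed $J$, the sum of $(\ell_J/\ell_I)^{\alpha-1-\eta}$ over the relevant $I$ is bounded by (6.5). This is where $sp>1$ is used.

Finally put
$$b_j(I)=\frac{|I|^{j+1}}{\ell_I}\sup_{W_I}|\psi^{(j+1)}|\qquad(j\ge1).$$
Each $b_j$ is bounded, by Koebe's theorem.

### Step 3. Reflection: $b_n\in X^p$ for large $n$

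For each $I$ choose a Whitney disc $B_I$ of radius comparable to $\ell_I$, at distance $O(\ell_I)$ from $\psi(I)$. Write $T_I=T_{B_I}$. Suppose $J$ is the parent of $I$, a child of $I$, or an adjacent arc of the same generation. Since $\Omega$ is uniform, $B_I$ and $B_J$ are joined by a chain of boundedly many neighbours. By (6.5) and the chord-arc condition, each disc occurs in boundedly many such chains. So Lemma 6 gives $a\in X^p$ with
$$\|T_I-T_J\|_{B_I}\le\ell_Ia_I$$
for all these pairs. We may assume $a_{\mathbb T}\ge1$.

The function $S_I(\zeta)=T_I(\psi(\zeta),u(\psi(\zeta)))$ is holomorphic for $1<|\zeta|<\infty$ and continuous up to $\mathbb T$. By (6.1) and (6.2), $S_J(\xi)\to\overline{\psi(\xi)}$ as $J$ shrinks to $\xi\in\mathbb T$.

Let $\xi\in3I_l$. Telescope from $I$ up to $I_l$, and then down through the dyadic arcs containing $\xi$. By (6.1) and (6.5), there is a constant $A\ge2$ such that
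$$|\overline{\psi(\xi)}-S_I(\xi)|\le C2^{Al}\ell_I\sum_{i\le l}a^*_{I_i}.\tag{6.7}$$
Telescoping up to $\mathbb T$ likewise gives $|S_I|\le C2^{AL}\ell_I\sum_{i\le L}a_{I_i}$ on $|\zeta|=4$. Here constants are absorbed using $2^{2L}\ell_I\ge c$.

Put $S_I^\#(\xi)=\overline{S_I(1/\bar\xi)}$. It is holomorphic for $0<|\xi|<1$ and equals $\overline{S_I}$ on $\mathbb T$. For $\zeta\in W_I$, Cauchy's formula gives
$$\frac{2\pi i\,\psi^{(n+1)}(\zeta)}{(n+1)!}=\int_{|\xi|=4}\frac{\psi\,d\xi}{(\xi-\zeta)^{n+2}}-\int_{\mathbb T}\frac{(\psi-S_I^\#)\,d\xi}{(\xi-\zeta)^{n+2}}-\int_{|\xi|=1/4}\frac{S_I^\#\,d\xi}{(\xi-\zeta)^{n+2}}.$$
Split $\mathbb T$ into $3I_0$ and the sets $3I_l\setminus3I_{l-1}$, on which $|\xi-\zeta|\ge c2^l|I|$. Using (6.7), we get for $n>A$
$$b_n(I)\le C\sum_{i\le L}2^{-(n+1-A)i}a^*_{I_i}\le C\big(\mathcal H_{(n+1-A)/2}\,a^*\big)_I .$$
By (6.6) we can fix $n>m$ with $b_n\in X^p$.

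### Step 4. Lower derivatives: $b_j\in X^{mp/j}$ for $1\le j\le m$

Since $W_{I_i}$ meets $W_{I_{i+1}}$,
$$\sup_{W_{I_i}}|\psi^{(j+1)}|\le\sup_{W_{I_{i+1}}}|\psi^{(j+1)}|+C|I_i|\sup_{W_{I_i}}|\psi^{(j+2)}|.$$
Use this repeatedly, by downward induction on $j$. At the arc $I_l$ use only that $b_1,\dots,b_n$ are bounded. For $1\le j\le n$ and any $0\le l\le L$ we obtain
$$b_j(I)\le C\sum_{i\le l}2^{-(j+1)i}\,\frac{\ell_{I_i}}{\ell_I}\,\big(b_n(I_i)+\mathbf 1_{i=l}\big).\tag{6.8}$$

First take $j=1$ and $l=L$. The upper bound in (6.5) gives
$$2^{-2i}\ell_{I_i}/\ell_I\le C2^{-\kappa i}\le C(\ell_I/\ell_{I_i})^{\kappa/2}.$$
The bounded sequence $b_n$ lies in $X^r$ for all $r\ge p$. So (6.6) gives $b_1\in X^r$ for large $r$. This replaces the flatness hypothesis.

Fix a small $\eta>0$. Call $I$ *bad* if $b_1(I)>\eta$ or $I=\mathbb T$. Since $b_1\in X^r$, we have $\sum_{I\text{ bad}}\ell_I^{2-\alpha}<\infty$. So $\mathbf 1_{\rm bad}$ lies in every $X^r$.

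Now let $I_l$ be the smallest bad arc containing $I$. For $i<l$, the oscillation of $\log|\psi'|$ on $W_{I_i}$ is at most $C\eta$. Hence $\ell_{I_i}/\ell_I\le C2^{(1+C\eta)i}$ for $i\le l$. With this choice of $l$, (6.8) gives
$$b_j\le C\,\mathcal H_b(b_n+\mathbf 1_{\rm bad}),\qquad b=\frac{j+1}{1+C\eta}-1 .$$
Since $mp>\alpha$, we have $b\cdot mp/j>\alpha$ for small $\eta$. So $b_j\in X^{mp/j}$ for $1\le j\le m$. In the same way, $|I|\le2^{-l}\le C(\mathcal H_{1/(1+C\eta)}\mathbf 1_{\rm bad})_I$ shows that the sequence $(|I|)$ lies in $X^{mp}$. Thus
$$\Delta_I=|I|+\sum_{j=1}^mb_j(I)^{1/j}$$
is a bounded sequence in $X^{mp}$. By (6.6), $\varepsilon:=(\Delta^m)^*$ lies in $X^p$.

### Step 5. Return to arc length

Define a unit vector field by $\mathbf t(\psi(\zeta))=i\zeta\psi'(\zeta)/|\zeta\psi'(\zeta)|$. The chain rule gives
$$|D^j\mathbf t|\le C(\Delta_I/\ell_I)^j\quad\text{on }\psi(W_I),\qquad0\le j\le m.$$
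Let $P_I\in\mathcal P_m$ be the Taylor polynomial of $\mathbf t$ at a point of $\psi(W_I)$. For the pairs $I,J$ considered in Step 3, we have $|P_I-P_J|\le C(\Delta_I^m+\Delta_J^m)$ on $\psi(3I)$.

Since $\varepsilon_{\mathbb T}<\infty$, we have $\Delta_J\to0$ as $J$ shrinks to $\xi$, for almost every $\xi$. The curve is rectifiable, so by the F. and M. Riesz theorem $\mathbf t\circ\psi$ tends nontangentially to the unit tangent almost everywhere. Hence $P_J(\psi(\xi))$ tends to the unit tangent as well. Orient $\gamma$ accordingly. Let $\tilde I$ be the arc-length parameter interval of $\psi(3I)$. Telescoping gives
$$\int_{\tilde I}|\gamma'-P_I\circ\gamma|\le C\ell_I\varepsilon_I .$$

Rescale so that $\ell_I=1$. Then $|D^jP_I|\le C\Delta_I^j$ within bounded distance of the arc. Let $y$ solve $y'=P_I(y)$, with $y=\gamma$ at the left end of $\tilde I$. If $\varepsilon_I$ is small, Gronwall's inequality shows that $y$ exists on $\tilde I$ and that $|y-\gamma|\le C\varepsilon_I$. Differentiating the equation $m$ times gives $|y^{(m+1)}|\le C\Delta_I^m\le C\varepsilon_I$.

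In the original scale, therefore, $\gamma$ is within $C\ell_I\varepsilon_I$ of a polynomial of degree at most $m$ on $\tilde I$. When $\varepsilon_I$ is not small, this is trivially true.

For small $t$, each interval $[\tau-t,\tau+t]$ lies in some $\tilde I$ with $\gamma(\tau)\in\psi(I)$ and $\ell_I\approx t$. Then $\beta(\tau,t)\le C\varepsilon_I$. So this boundary curve contributes at most
$$C+C\sum_I\varepsilon_I^p\,\ell_I^{2-\alpha}<\infty$$
to $\mathcal E$. There are finitely many curves, so (F2) gives (a). ∎

## 7. Proof of Theorem D

The solution is $K$-quasiregular, so $Df\in L^t_{\rm loc}$ for all $t<1+1/k$ by [As]. Put $r=\min(p,2)$. By the hypothesis on $q$ we can choose $r_1<1+1/k$ with $\frac1{r_0}:=\frac1r+\frac1{r_1}<1$.

For a disc $B$, let $\varepsilon(B)$ be the sum of the oscillations $\omega_m$ of $\mu_1$ and $\mu_2$, defined with $L^r$ means. Let $A(B)=\langle|Df|^{r_1}\rangle_B^{1/r_1}$. We claim that
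$$\omega_m(Df;\theta B)\le C\theta^m\omega_m(Df;B)+C_\theta\,\varepsilon(B)A(B).\tag{7.1}$$

Take $B=\mathbb D$. We may assume that $\theta$ and $\varepsilon=\varepsilon(B)$ are small. As in §4, the optimal polynomials $\nu_1,\nu_2$ are bounded and satisfy $|\nu_1(0)|+|\nu_2(0)|\le k'$. Put $Lv=\bar\partial v-\nu_1\partial v-\nu_2\overline{\partial v}$. By Hölder's inequality, $\|Lf\|_{L^{r_0}(\mathbb D)}\le C\varepsilon A(B)$.

On a small fixed disc $\mathbb D_\rho$, the operator $L$ is a small perturbation of a constant-coefficient elliptic system. The Calderón–Zygmund inequality and a Neumann series give $v$ with $Lv=Lf$ on $\mathbb D_\rho$ and $\|Dv\|_{r_0}\le C\varepsilon A(B)$.

Let $F$ be the polynomial given by (2.1) for $f$, and put $w=f-v-F$. Then $Lw=-LF$ is a polynomial of bounded degree, so each of its norms is at most $C\|Dw\|_{L^1(\mathbb D_\rho)}$. Interior elliptic estimates give
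$$\|Dw\|_{C^m(\mathbb D_{\rho/2})}\le C\|Dw\|_{L^1(\mathbb D_\rho)}\le C\big(\omega_m(Df;\mathbb D)+\varepsilon A(B)\big).$$
Taylor's formula now proves (7.1).

Let $\Omega$ be a large disc, and iterate (7.1) up to radius $1$. For $x\in\Omega$ this gives
$$\mathcal G(Df)(x)\le C\,M(\chi_{2\Omega}|Df|^{r_1})(x)^{1/r_1}\Big(1+\sum_{j\ge0}\big(2^{js}\varepsilon(B(x,2^{-j}))\big)^2\Big)^{1/2}.$$
The first factor lies in $L^t(\Omega)$ for every $t<1+1/k$. The second lies in $L^p(\Omega)$ by (F1). Hölder's inequality and Lemma 5, with exponent $q$, give $Df\in W^{s,q}(\Omega)$. ∎

## References

[As] K. Astala, Area distortion of quasiconformal mappings, *Acta Math.* 173 (1994).

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.

[AIPS] K. Astala, T. Iwaniec, I. Prause, E. Saksman, Bilipschitz and quasiconformal rotation, stretching and multifractal spectra, *Publ. Math. IHÉS* 121 (2015).

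[APS] K. Astala, M. Prats, E. Saksman, Global smoothness of quasiconformal mappings in the Triebel–Lizorkin scale, arXiv:1901.07844.

[BCO] A. L. Baisón, A. Clop, J. Orobitg, Beltrami equations with coefficient in the fractional Sobolev space $W^{\theta,2/\theta}$, arXiv:1507.05799.

[Bi] C. J. Bishop, Weil–Petersson curves, β-numbers, and minimal surfaces, *Ann. of Math.* 202 (2025).

[CFMOZ] A. Clop, D. Faraco, J. Mateu, J. Orobitg, X. Zhong, Beltrami equations with coefficient in the Sobolev space $W^{1,p}$, *Publ. Mat.* 53 (2009).

[CMO] V. Cruz, J. Mateu, J. Orobitg, Beltrami equation with coefficient in Sobolev and Besov spaces, arXiv:1204.3794.

[CT] V. Cruz, X. Tolsa, Smoothness of the Beurling transform in Lipschitz domains, arXiv:1201.5385.

[DGW] F. Di Plinio, A. W. Green, B. D. Wick, Quantitative Sobolev regularity of quasiregular maps, arXiv:2310.14089.

[DK] H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators, *Comm. Partial Differential Equations* 42 (2017).

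[Do] J. R. Dorronsoro, A characterization of potential spaces, *Proc. Amer. Math. Soc.* 95 (1985).

[FJ] M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990).

[MOV] J. Mateu, J. Orobitg, J. Verdera, Extra cancellation of even Calderón–Zygmund operators and quasiconformal mappings, *J. Math. Pures Appl.* 91 (2009).

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[P1] M. Prats, Sobolev regularity of quasiconformal mappings on domains, arXiv:1507.04332.

[P2] M. Prats, Beltrami equations in the plane and Sobolev regularity, arXiv:1606.07751.

[Sa] M. Sakai, Regularity of a boundary having a Schwarz function, *Acta Math.* 166 (1991).

[To] X. Tolsa, Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform, arXiv:1201.5403.

[Tr1] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.

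[Tr2] H. Triebel, *Theory of Function Spaces III*, Birkhäuser, 2006.
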